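# A Short Proof of the Space/Stretch/Time Trade-off for Distance Oracles in Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

Agarwal, Godfrey and Har-Peled showed that, for every $1\le\alpha\le n$, a weighted undirected graph has a stretch-2 distance oracle of size $O(m+n^2/\alpha)$ and a stretch-$(4k-1)$ oracle of size $O(m+(n/\alpha)^{1+1/k})$, both with query time $O(\alpha m/n)$. Their proof passes to a bounded-degree graph, enlarges each ball to a vicinity, and analyzes how balls meet vicinities.

We prove the theorem without any of these steps. One symmetry argument bounds the number of edges touching a ball in the original graph. A query searches the subgraph induced by two balls and compares the result with a route through landmarks. The variants with $O(\alpha)$ query time and with additive stretch follow in a few more lines.

# 1 Introduction

A distance oracle is a data structure that estimates distances in a graph. It has *stretch* $t$ if its answer for every pair $u,v$ lies between $d(u,v)$ and $t\cdot d(u,v)$. The oracles of Thorup and Zwick [16] have stretch $2k-1$ and size $O(kn^{1+1/k})$. Agarwal, Godfrey and Har-Peled [3], henceforth AGH, showed that sparse graphs admit much smaller oracles if a query may explore a small part of the graph.

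**Main Theorem** (AGH). *Let $G$ be a connected undirected graph with non-negative weights, $n$ nodes, $m$ edges and average degree $\Delta=2m/n$. For every $1\le\alpha\le n$ and every fixed integer $k\ge1$, there are distance oracles for $G$ with*

- *(a) stretch $2$ and size $O(m+n^2/\alpha)$;*
- *(b) stretch $4k-1$ and size $O(m+(n/\alpha)^{1+1/k})$.*

*Both answer any given query in expected time $O(\alpha\Delta)$.*

For $k=1$, part (b) gives stretch 3 in space $O(m+n^2/\alpha^2)$. As in [3], the expectation is over the random choices of the construction, and the stretch bound always holds.

## 1.1 Contributions

The contribution is a simpler proof; the bounds are those of AGH. The proof rests on two lemmas of a few lines each. Lemma 1 says that balls touch few edges, whatever the degrees are. Lemma 2 says that two balls whose radii sum to more than the distance between their centers cover a shortest path. The rest is the triangle inequality.

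We also recover every other oracle of AGH listed in Table 1 of [3]. Their routing protocol and experiments are applications, which we do not revisit.

**Roadmap.** Earlier work, notation and an overview occupy §2–§4. The Main Theorem is proved in §5, §6.1–§6.3 and §7. The variants appear in §6.4 and §8.

# 2 Related Work

**Earlier proofs.** The most direct earlier proof of the whole theorem that we know is the one in [3]. Later work extends the trade-off to stretch below 2 [1, 2] and improves it in various ranges [6, 12]. The degree reduction of AGH is still used by Elkin and Pettie [8] and by Kadria and Roditty [12]. Bilò et al. [5] need no degree bound and, like us, return the smaller of a local estimate and a landmark estimate, but their oracles incur additive error. Table 1 shows what the present proof removes.

**Table 1:** The steps of the two proofs.

| Task | In [3] | Here |
|---|---|---|
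| Bounding the search | Split nodes, show that the reduction preserves all parameters, then apply the ball-size lemma of [16] | Lemma 1 |
| Bounding the number of landmarks | Expectation, then Las Vegas repetition | Fixed in advance |
| Nearby pairs | Vicinities, an intersection lemma, and an exactness claim | Lemma 2 |
| Distant pairs | Separate cases for empty and non-empty intersection | One inequality per oracle |

**Origins of the ideas.** Landmarks and balls come from [16], and both landmark estimates are those of AGH.

AGH observe, as a consequence of their reduction, that nodes may be sampled according to degree [3, §6.5]. Sampling edges serves a similar purpose in work of Pătraşcu, Roditty and Thorup [13, 14]. We analyze such a sample directly by adding one extra draw. This is a classical device; see the sampling lemma of Gärtner and Welzl [11].

Asking whether two balls cover a shortest path is familiar from 2-approximate all-pairs shortest paths; see Baswana and Kavitha [4] and Dory et al. [7]. In the covered case, the argument in [7] goes on to locate an edge joining the balls. Searching the induced subgraph makes that step unnecessary as well.

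**Reporting paths.** The stretch-2 oracles of AGH report paths, and so do the ones here (§6.5). Elkin and Pettie [8, §1.3] record that AGH's stretch-$(4k-1)$ oracles do not, contrary to the original claim. Part (b) is therefore a statement about distances.

# 3 Notations and Definitions

We assume $n\ge2$, so every degree is at least 1. For $S\subseteq V$, let $\operatorname{vol}(S)=\sum_{x\in S}\deg(x)$. Given a non-empty set $L$ of *landmarks*, let $\ell(v)$ be a landmark nearest to $v$. The *radius* and the *ball* of $v$ are

$$r_v=d(v,\ell(v)),\qquad B(v)=\{x : d(v,x)<r_v\}.$$

For a query $(u,v)$ we abbreviate $d=d(u,v)$ and $\rho=r_u+r_v$.

The Main Theorem uses two outside tools, both also used by AGH.

**Fact 1** ([16]). *Any $N$ points with given shortest-path distances have an oracle of stretch $2k-1$, size $O(kN^{1+1/k})$ and query time $O(k)$.*

For $k=1$ this is just a table, so the fact is not needed for stretch 2 or 3.

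**Fact 2** ([15, 16]). *Single-source shortest paths in an undirected graph take linear time. Given the radii and $O(m)$ words of precomputed data, any ball $B(v)$ can be listed in time $O(1+\operatorname{vol}(B(v)))$.*

The reader may think of Dijkstra's algorithm stopped at distance $r_v$. The cited implementations only remove the logarithmic cost of its heap. We adopt their model, a word RAM with integer weights, on which AGH's linear search time also rests. Details, and the bound for real weights, are in §6.5.

# 4 Overview of the proof

A route through landmarks is good when $\rho\le d$. When $\rho>d$, a shortest path lies inside $B(u)\cup B(v)$, and a search confined to that set finds it. The query need not know which case holds, since it can compute both answers and return the smaller.

The cost of the search is the volume of the two balls. We therefore bound volume directly, and individual degrees never have to be controlled.

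# 5 Balls have small volume in every graph

Give each node the mass $\mu(x)=\deg(x)+\Delta$, so that $\mu(V)=2n\Delta$. Let $s=\lceil n/\alpha\rceil$. Draw nodes $x_1,\dots,x_s$ independently, with probabilities proportional to $\mu$, and put $L=\{x_1,\dots,x_s\}$. Then $1\le|L|\le 2n/\alpha$ always. All the oracles below use these landmarks.

**Lemma 1 (Sampling).** *For every node $v$, we have $\mathbb E[\mu(B(v))]\le2\alpha\Delta$. In particular, $\mathbb E[\operatorname{vol}(B(v))]\le2\alpha\Delta$ and $\mathbb E[|B(v)|]\le2\alpha$.*

**Proof:** Make one more independent draw $x_0$. It falls in $B(v)$ exactly when it is strictly closer to $v$ than all the other draws. At most one of the $s+1$ draws has this property, and all are equally likely to have it. Hence

$$\frac{\mathbb E[\mu(B(v))]}{2n\Delta}=\Pr[x_0\in B(v)]\le\frac1{s+1}\le\frac\alpha n.\qquad\square$$

# 6 Distance oracle for stretch 2

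## 6.1 Constructing the distance oracle

Store the graph, the data of Fact 2, and $\ell(v)$ and $r_v$ for every node $v$. This takes $O(m)$ words. Also store the distance from each landmark to each node, which takes $n|L|\le2n^2/\alpha$ words.

## 6.2 Answering distance queries

Let $\operatorname{Local}(u,v)$ be the distance from $u$ to $v$ in the subgraph induced by $B(u)\cup B(v)$. It is $\infty$ if that subgraph contains no $u$–$v$ path. Name the query nodes so that $r_u\le r_v$, and return

$$\min\{\operatorname{Local}(u,v),\ \ r_u+d(\ell(u),v)\}.$$

## 6.3 Analysis

**Query time.** List the two balls and mark their nodes in a scratch array. Scan their adjacency lists to build the induced subgraph, search it from $u$, and clear the marks. By Fact 2 this takes time $O(1+\operatorname{vol}(B(u))+\operatorname{vol}(B(v)))$. By Lemma 1 the expectation is $O(\alpha\Delta)$.

**Stretch.** The local search handles all nearby pairs.

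**Lemma 2 (Covering).** *If $d<\rho$, then every shortest $u$–$v$ path lies in $B(u)\cup B(v)$, and so $\operatorname{Local}(u,v)=d$.*

**Proof:** A node $x$ on such a path satisfies $d(u,x)+d(x,v)<r_u+r_v$. Thus $d(u,x)<r_u$ or $d(x,v)<r_v$. □

**Theorem 1.** *The oracle has stretch 2.*

**Proof:** Neither candidate is smaller than $d$. If $d<\rho$, the first equals $d$ by Lemma 2. By the triangle inequality, the second always satisfies

$$r_u+d(\ell(u),v)\le d+2r_u\le d+\rho, \tag{1}$$

which is at most $2d$ if $\rho\le d$. □

This proves part (a) of the Main Theorem.

## 6.4 Storage versus computation

AGH also show that $O(m\alpha)$ extra space reduces the query time to $O(\alpha)$. This variant uses their table lookup, whose correctness follows from Lemma 2.

For each $v$, store the set $B^+(v)=B(v)\cup\{v\}$ with its distances from $v$. Also store the finite values of

$$t_v(v)=0,\qquad t_v(x)=\min\{w(x,y)+d(y,v): xy\in E,\ y\in B(v)\}\quad(x\ne v),$$

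where $w$ denotes edge weight. Keep these values in a linear-size hash table with constant lookup time [9]. The data for $v$ occupies $O(1+\operatorname{vol}(B(v)))$ words, so the expected total is $O(m\alpha)$. Replace $\operatorname{Local}(u,v)$ by

$$\min_{x\in B^+(u)}\{d(u,x)+t_v(x)\}.$$

By Lemma 1, this takes expected time $O(\alpha)$ to evaluate.

**Claim 1.** *This value is at least $d$, and equals $d$ if $d<\rho$.*

**Proof:** Every finite term is the length of a $u$–$v$ walk. Suppose $d<\rho$, and let $x$ be the last node in $B^+(u)$ on a shortest path from $u$ to $v$. Either $x=v$, or the next node lies in $B(v)$ by Lemma 2. In both cases $t_v(x)=d(x,v)$, so the term for $x$ equals $d$. □

These are the only properties of Local used in Theorem 1 and in Theorem 2 below. The replacement therefore works for both oracles.

## 6.5 Discussion

**Paths.** Store a shortest-path tree for each landmark, which changes the size by a constant factor. The landmark route lies in the tree of $\ell(u)$, and the local search produces its own path. In §6.4 and §8, also keep a shortest-path tree for each ball, and in §6.4 keep the minimizing $y$ for each $t_v(x)$. The stretch-2 oracles then report their routes in constant time per edge.

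**Worst-case bounds.** The sizes in the Main Theorem hold for every sample. For the variants, resample until the size is at most twice its expectation. This conditions on an event of probability at least $1/2$, so expected query times at most double.

As in [3], a logarithmic factor more landmarks makes the query time worst-case. Take $s=\lceil3(n/\alpha)\ln n\rceil$. Order the nodes by distance from $v$, and consider the shortest prefix of mass at least $2\alpha\Delta$. The sample misses it with probability at most $(1-\alpha/n)^s\le n^{-3}$. If the sample hits it, then $B(v)$ lies in a shorter prefix. So with probability at least $1-n^{-2}$, every ball has mass below $2\alpha\Delta$.

**Implementing the searches.** With Fibonacci heaps [10], Dijkstra's algorithm lists a ball $B$ in time $O(1+\operatorname{vol}(B)+|B|\log n)$. Used in place of Fact 2, it gives expected query time $O(\alpha\Delta+\alpha\log n)$ for arbitrary real weights. This is already $O(\alpha\Delta)$ when $\Delta\ge\log n$.

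To remove the second term, AGH invoke a modified form of an algorithm in [16]. For completeness, we derive Fact 2 from the published statements, which are the following. (Zero-weight edges can be contracted beforehand.)

- Thorup [15] solves undirected single-source shortest paths in linear time and space.
- Thorup and Zwick [16, §4] adapt his algorithm to clusters. After linear preprocessing, and given the distances from a set $A$, they list the cluster $\{x:d(c,x)<d(A,x)\}$ of any $c\notin A$ in time linear in the number of edges touching it.

Balls are clusters in a slightly larger graph. Let $R=1+\max_v r_v$. Add a node $z$ joined to every original node with weight $R$, and take $A=\{z\}$. Attach to each original node $v$ a leaf $v'$ with weight $R-r_v$. An original node $x$ is now at distance $R$ from $z$, and at distance $R-r_v+\min\{d(v,x),2R\}$ from $v'$. Hence the cluster of $v'$ consists of $v'$, the nodes of $B(v)$, and their leaves. It touches $O(1+\operatorname{vol}(B(v)))$ edges.

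# 7 Distance oracles for stretch 3 and larger

## 7.1 Constructing the distance oracle

In §6.1, replace the landmark-to-node table by the oracle $D$ of Fact 1 on the set $L$, with distances measured in $G$. Since $|L|\le2n/\alpha$, the total size is $O(m+(n/\alpha)^{1+1/k})$.

## 7.2 Answering distance queries

Return

$$\min\{\operatorname{Local}(u,v),\ \ r_u+D(\ell(u),\ell(v))+r_v\}.$$

## 7.3 Analysis

The call to $D$ takes constant time, so the expected query time remains $O(\alpha\Delta)$.

**Theorem 2.** *The oracle has stretch $4k-1$.*

**Proof:** Neither candidate is smaller than $d$. If $d<\rho$, the first equals $d$ by Lemma 2. Since $d(\ell(u),\ell(v))\le d+\rho$, the second is always at most

$$\rho+(2k-1)(d+\rho)=(2k-1)d+2k\rho, \tag{2}$$

which is at most $(4k-1)d$ if $\rho\le d$. □

This proves part (b) and completes the proof of the Main Theorem.

# 8 Distance oracles with additive stretch

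In either oracle, discard the graph and the search data. Instead, store each $B^+(v)$ in a hash table, with its distances from $v$. Replace $\operatorname{Local}(u,v)$ by the minimum of $d(u,x)+d(x,v)$ over $x\in B^+(u)\cap B^+(v)$.

By Lemma 1, the expected query time is $O(\alpha)$. The expected sizes are $O(n\alpha+n^2/\alpha)$ and $O(n\alpha+(n/\alpha)^{1+1/k})$.

**Theorem 3.** *Let $W$ be the largest edge weight on a shortest $u$–$v$ path. The two oracles return at least $d$, and at most $2d+W$ and $(4k-1)d+2kW$, respectively.*

**Proof:** No candidate is smaller than $d$. Let $x$ be the last node of the path in $B^+(u)$. If $x\in B^+(v)$, the answer is exact. Otherwise $x\notin B(v)$, and $x$ has a successor $y\notin B(u)$. Then

$$\rho\le d(u,y)+d(x,v)=d+w(x,y)\le d+W.$$

Substitute this into (1) and (2). □

# 9 Conclusions

The trade-off of Agarwal, Godfrey and Har-Peled follows from a symmetry argument and a covering argument, both applied to the input graph itself. The proof leaves two questions unanswered.

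- Can the $O(\alpha\Delta)$ query time hold for all pairs simultaneously, without a logarithmic increase in the number of landmarks?
- Can the stretch-3 oracle report paths in constant time per edge while keeping size $O(m+n^2/\alpha^2)$?
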